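\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{slemma}[theorem]{Sublemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bsi}{\boldsymbol\sigma}
\newcommand{\bsU}{\boldsymbol U}
\newcommand{\bN}{\mathbf N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
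\DeclareMathOperator{\Pf}{\mathbf{Pf}}
\DeclareMathOperator{\Gr}{\mathbf{Gr}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Small Gauss--Bonnet--Chern ensembles]{The probabilistic Gauss--Bonnet--Chern theorem: the size of the ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicolaescu and Savale proved that the Euler form of any metric connection on an oriented bundle of even rank $r$ over a compact oriented $m$-manifold is the expected zero current of a finite dimensional Gaussian ensemble of sections. We determine to leading order how large the ensemble has to be. Dimension $r\lceil\frac{m+3}{2}\rceil+m$ always suffices, and so does dimension $(m+1)(\frac{r-1}{2}+\frac2r)+r^5$. These ensembles reproduce the metric and the connection exactly. A generic connection requires dimension greater than $(m+1)\frac{r-1}{2}$. For $m\geq r+11$ this remains true if only its Euler form is to be reproduced.
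\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Gauss--Bonnet--Chern theorem in expectation}
Let $M$ be a closed smooth manifold of dimension $m\geq2$ and let $E\to M$ be a real vector bundle of rank $r\geq2$. Equip $E$ with a metric $\bsi$ and a compatible connection $\nabla$ with curvature $F$. Whenever Euler forms or zero currents are mentioned, we assume in addition that $M$ and $E$ are oriented and that $r=2h\leq m$. The \emph{Euler form} is then
\[
\be(E,\nabla)=(2\pi)^{-h}\Pf(-F)\in\Omega^r(M).
\]
If a section $u$ is transversal to the zero section, its zero locus defines a current $[Z_u]$. By the Gauss--Bonnet--Chern theorem, this current is homologous to $\be(E,\nabla)$. Nicolaescu and Savale \cite{NS} discovered that the homology becomes an equality after averaging over suitable random sections. We recall their result.

A \emph{Gaussian ensemble} is a finite dimensional space $\bsU\subset C^\infty(E)$ together with a centered Gaussian measure $\gamma$ on it. Replacing $\bsU$ by the support of $\gamma$, we always take $\gamma$ to be the standard Gaussian measure of an inner product on $\bsU$. The \emph{dimension} of the ensemble is $\dim\bsU$. The ensemble is \emph{adapted} to $\nabla$ if almost every $u\in\bsU$ is transversal to the zero section and
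\begin{equation}\label{adapted}
\int_{\bsU}\langle\eta,[Z_u]\rangle\,\gamma(du)=\int_M\eta\wedge\be(E,\nabla),\qquad\forall\eta\in\Omega^{m-r}(M).
\end{equation}

An ensemble is a \emph{sample space} if all the evaluation maps $\bsU\to E_x$ are onto. In this case $E_x$ is identified with the orthogonal complement of the kernel of evaluation, so $E$ becomes a subbundle of $M\times\bsU$. It inherits a metric and, by orthogonal projection of the trivial connection, a compatible connection. We say that the sample space \emph{induces} this pair.

\begin{theorem}[{\cite[Thm.~2.1]{NS}}]\label{th:NS}
A sample space is adapted to the connection that it induces.
\end{theorem}

The universal connection theorem of Narasimhan and Ramanan \cite{NR} implies that every pair $(\bsi,\nabla)$ is induced by some sample space. This gives the first main theorem of \cite{NS}: \emph{every metric connection admits an adapted finite dimensional Gaussian ensemble}.

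\subsection{Overview of the paper}
The theorem just quoted does not say how many independent Gaussian variables are needed, and the construction in \cite{NR} uses on the order of $m^2r^3$ of them. We show that the correct number is about $mr/2$.

\begin{theorem}\label{th:upper}
Suppose that the integer $N$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $N\geq r\bigl\lceil\frac{m+3}{2}\bigr\rceil+m$.
\item[(b)] $N\geq(m+1)\bigl(\frac{r-1}{2}+\frac2r\bigr)+r^5$.
\item[(c)] $N\geq(m+1)\bigl(\frac{r-1}{2}+\frac1r\bigr)+r^5$, and the bundles $E$ and $TM\oplus\bR$ are trivial.
\end{enumerate}
Then every pair $(\bsi,\nabla)$ on $E$ is induced by a sample space of dimension at most $N$. In particular, in the oriented even rank case, \eqref{adapted} holds for a Gaussian ensemble of dimension at most $N$.
\end{theorem}

Equivalently, $(E,\bsi,\nabla)$ is the pullback of the tautological bundle over $\Gr_r(\bR^N)$, with its canonical metric and connection, by a smooth map. Our second result goes in the opposite direction.

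\begin{theorem}\label{th:lower}
Fix $M$, $E$ and $\bsi$. For a residual set of compatible connections $\nabla$ the following hold.
\begin{enumerate}
\item[(a)] Every sample space inducing $(\bsi,\nabla)$ has dimension at least
\[
(m+1)\frac{r-1}{2}+1.
\]
\item[(b)] If $r=2$ or $m\geq r+11$, the same bound holds for every Gaussian ensemble adapted to $\nabla$, whether or not it is a sample space.
\end{enumerate}
\end{theorem}

Denote by $\bN(m,r)$ the least $N$ such that every $(M,E,\bsi,\nabla)$ with these values of $m$ and $r$ is induced by a sample space of dimension at most $N$. Define $\bN^e(m,r)$ in the same way, using adapted Gaussian ensembles. Thus $\bN^e(m,r)$ is the optimal dimension in the theorem of Nicolaescu and Savale, and $\bN^e\leq\bN$.

\begin{corollary}\label{cor}
With an absolute implied constant,
\[
\bN(m,r)=\frac{(m+1)(r-1)}{2}+O\Bigl(\min\Bigl\{m+r,\ \frac mr+r^5\Bigr\}\Bigr).
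\]
The same formula holds for $\bN^e(m,r)$ when $m\geq r+11$. In these ranges both quantities are asymptotic to $mr/2$ as $r\to\infty$, uniformly in $m\geq r$.\qed
\end{corollary}

For instance, $\bN(m,m)=\frac12m^2+O(m)$. For $m\geq r^6$ the relative error in the corollary is $O(r^{-2})$.

We do not obtain the exact value of $\bN(m,r)$. For fixed $r$, our results place the limit points of $\bN(m,r)/m$ in the interval $[\frac{r-1}2,\frac{r-1}2+\frac2r]$; see Remark~\ref{rem:gap}. We also make no claim of optimality for $\bN^e$ when $4\leq r\leq m\leq r+10$.

The proof of Theorem~\ref{th:upper} has an analytic part and an algebraic part. Gromov's $h$-principle reduces it to finding a field of \emph{regular isotropic frames}, that is, of nondegenerate solutions of the Gauss equation with zero curvature. The main work is to produce such a field on an arbitrary bundle. For (a) we write one down using a generic symmetric endomorphism of the complementary bundle. For (b) and (c) we prove that the space of all regular isotropic frames is highly connected. This rests on a rank inequality for block matrices with skew-symmetric blocks, Sublemma~\ref{sl:rank}.

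\subsection{Related work}
Nicolaescu \cite{N} extended Theorem~\ref{th:NS} to infinite dimensional Gaussian ensembles. Further Kac--Rice formulas for signed zeros can be found in Stecconi \cite{St}, and Kn\"oppel \cite{Kn} studied random zero currents of Hermitian line bundles. The dimension of the ensemble is not the subject of these works.

The dimension of universal connections has been studied since \cite{NR}. Schlafly gave another existence proof \cite{S1} and obtained necessary and sufficient dimension bounds for the local problem \cite{S2}. Theorem~\ref{th:lower}(a) is a parameter count of that classical kind, and we do not claim it as new. The new point in Theorem~\ref{th:lower} is that the bound survives when only the Euler form is prescribed.

The best earlier upper bounds known to us are due to Gromov \cite[\S2.2.6]{G} and D'Ambra \cite{DA}. Gromov's bound for general bundles is $\max\{r(m+2),\,r(r+1)+m\}$. D'Ambra lowered it to $r(m+3)/2$ for trivial bundles over stably parallelizable manifolds.\footnote{These two numerical bounds are quoted from memory and serve only for comparison. No proof below depends on them.} Part (a) of Theorem~\ref{th:upper} improves the first bound for all $m$ and all $r\geq3$, asymptotically by a factor of two. It attains the leading term of the second with no topological hypothesis. For large $m$, part (b) goes below the second bound on every bundle of rank $r\geq5$, and part (c) does so in D'Ambra's setting for $r\geq3$. Rank two amounts to inducing a closed $2$-form, a problem treated in \cite[\S3.4]{G}, and we claim no novelty there.

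The notion of regularity, the passage from $M$ to $M\times\bR$ and the reduction to an algebraic problem are Gromov's, and were applied to connections in \cite{DA}. Thus Proposition~\ref{prop:h} is essentially known. We include its deduction from the general theory in order to have the exact form that we need.

\subsection{Organization of the paper}
Section~\ref{s:2} proves Theorem~\ref{th:upper}. We first reduce it to the algebraic Lemma~\ref{lem:key}, whose two parts are proved in the last two subsections. Section~\ref{s:3} proves Theorem~\ref{th:lower} and discusses the remaining gap.

\section{Ensembles of small dimension}\label{s:2}

\subsection{The setup}
Throughout the paper we write
\[
n=m+1,\qquad k=N-r,\qquad C=\binom r2=\dim\so(r).
\]
Let $Y:E\to M\times\bR^N$ be a bundle map with $Y^TY=1$. Define $\nabla Y$ by $(\nabla Y)s=d(Ys)-Y\nabla s$, and set
\[
\cD Y:=Y^T\nabla Y\in\Omega^1(M,\so(E)).
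\]
In a local orthonormal frame in which $\nabla=d+A$ we have $\cD Y=Y^TdY-A$.

The pair $(\bsi,\nabla)$ is induced by a sample space of dimension at most $N$ if and only if one can solve
\begin{equation}\label{eq:Y}
Y^TY=1,\qquad\cD Y=0.
\end{equation}
Indeed, given a sample space, take $Y$ to be the adjoint of evaluation. Conversely, given a solution, let $\bsU_0\subset\bR^N$ be the span of the subspaces $Y(E_x)$. The map $v\mapsto Y^Tv$ embeds $\bsU_0$ in $C^\infty(E)$. With the standard Gaussian measure, this space induces the metric $\bsi$ and the connection $s\mapsto Y^Td(Ys)=\nabla s$.

We next introduce the linear algebra that governs \eqref{eq:Y}. Let $T,E,K$ be Euclidean spaces of dimensions $n,r,k$, and put
\[
V=\Hom(E,K),\qquad\omega(\nu,\nu')=\nu^T\nu'-\nu'^{\,T}\nu\in\so(E)\quad(\nu,\nu'\in V).
\]
A \emph{frame} is any linear map $X:T\to V$. It determines
\begin{gather*}
G(X)\in\Lambda^2T^*\otimes\so(E),\qquad G(X)(t,t')=\omega\bigl(X(t),X(t')\bigr),\\
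L_X:V\to T^*\otimes\so(E),\qquad(L_X\nu)(t)=\omega\bigl(\nu,X(t)\bigr).
\end{gather*}

\begin{definition}
The frame $X$ is \emph{isotropic} if $G(X)=0$, and \emph{regular} if $L_X$ is onto. We denote by $\cZ_n$ the space of regular isotropic frames. For regular $X$ we denote by $R_X=L_X^T(L_XL_X^T)^{-1}$ the canonical right inverse of $L_X$.
\end{definition}

Choose a basis $(t_i)$ of $T$ and set $X_i=X(t_i)$. For skew-symmetric $B_i$ we have
\[
\sum_i\operatorname{tr}\bigl(B_i^T\omega(X_i,\nu)\bigr)=2\operatorname{tr}\Bigl(\bigl(\textstyle\sum_iX_iB_i\bigr)^T\nu\Bigr).
\]
Hence the cokernel of $L_X$ is dual to the \emph{space of relations}
\[
\cR(X)=\Bigl\{B=\sum_it_i\otimes B_i\in T\otimes\so(E)\ :\ \sum_iX_iB_i=0\Bigr\}.
\]
In particular, $X$ is regular if and only if $\cR(X)=0$, and in general
\begin{equation}\label{eq:ker}
\dim\ker L_X=kr-C\dim T+\dim\cR(X).
\end{equation}
For $\tau\in T^*$ we write $B(\tau)=\sum_i\tau(t_i)B_i$.

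\subsection{The $h$-principle}
We will use the following special case of Gromov's theory.

\begin{theorem}[Gromov]\label{th:G}
Let $\pi:W=M\times\bR\to M$ be the projection and let $\cY\to W$ be the pullback of a smooth fiber bundle over $M$. Let $\cD$ be a smooth first order differential operator from sections of $\cY$ to sections of a vector bundle, and let $\cA\subset J^1\cY$ be open. Denote by $\Phi$ the sheaf of smooth solutions of $\cD Y=0$ with $1$-jet in $\cA$. Assume the following.
\begin{enumerate}
\item[(i)] At sections with $1$-jet in $\cA$, the linearization of $\cD$ has a right inverse of order zero that depends smoothly on the $1$-jet.
\item[(ii)] $\Phi$ is invariant under the local diffeomorphisms $\delta$ of $W$ with $\pi\circ\delta=\pi$.
\item[(iii)] $J^3\cY$ has a continuous section whose value at each $w\in W$ is the $3$-jet of a germ $Y$ such that $j^1Y(w)\in\cA$ and $j^2(\cD Y)(w)=0$.
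\end{enumerate}
Then $\Phi$ has a section defined on a neighborhood of $M\times\{0\}$.
\end{theorem}

In the language of \cite{G}, condition (i) is infinitesimal invertibility of order $0$ and defect $1$. By \cite[\S2.3.2]{G}, it implies that $\Phi$ is microflexible and that the $3$-jet map to the sheaf of sections as in (iii) is a local weak homotopy equivalence. By (ii) and \cite[\S2.2.3]{G}, the restriction of $\Phi$ to $M\times\{0\}$ is flexible. The conclusion is then the sheaf homomorphism theorem \cite[\S2.2.1]{G}. These three statements are also collected in \cite[\S2]{BD}.

\begin{proposition}\label{prop:h}
Let $Y_0:E\to M\times\bR^N$ be an isometric embedding with orthogonal complement $K$, and set $T=TM\oplus\bR$. Suppose that $\Hom(T,\Hom(E,K))$ has a continuous section $X_0$ which is regular and isotropic at every point. Then \eqref{eq:Y} has a smooth solution for every compatible connection $\nabla$.
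\end{proposition}

\begin{proof}
Pull back all the data to $W=M\times\bR$, so that $T$ becomes $TW$. Let $\cY$ be the bundle of linear isometries $E_w\to\bR^N$, and let $\cD Y=Y^T\nabla Y$. To a section $Y$ we attach the frame
\[
X_Y=(1-YY^T)\nabla Y:\ T_wW\to\Hom\bigl(E_w,(\im Y_w)^\perp\bigr).
\]
Let $\cA$ be the set of $1$-jets for which $X_Y$ is regular. We check the hypotheses of Theorem~\ref{th:G}.

If $\nu$ is a variation of $Y$ with $Y^T\nu=0$, then the variation of $\cD Y$ is
\[
\nu^TdY+Y^Td\nu=\nu^TdY-dY^T\nu=L_{X_Y}\nu.
\]
So $R_{X_Y}$ is a right inverse as in (i). Condition (ii) holds because the connection is pulled back from $M$ and regularity is unaffected by automorphisms of $T$. We verify (iii) in two steps.

\smallskip\noindent\textbf{1.} \emph{There is a continuous field $X$ of regular frames with $G(X)=F$.} For $\theta\in\Lambda^2T^*\otimes\so(E)$ define the frame $\widehat\theta(t)=\frac12R_{X_0}\bigl(\theta(t,\cdot)\bigr)$. Then $\omega(\widehat\theta(t),X_0(t'))=\frac12\theta(t,t')$, and therefore
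\[
G(X_0+\widehat\theta\,)=\theta+G(\widehat\theta\,).
\]
The last term is quadratic in $\theta$. Since $M$ is compact, for small $\varepsilon>0$ the contraction principle gives a continuous solution $\theta=O(\varepsilon^2)$ of $\theta+G(\widehat\theta\,)=\varepsilon^2F$. Regularity is an open condition, so $X=\varepsilon^{-1}(X_0+\widehat\theta\,)$ has the required properties.

\smallskip\noindent\textbf{2.} \emph{Construction of the jets.} Fix a Riemannian metric on $W$. Near $w$ use normal coordinates $z\in T_wW$, and trivialize $E$ by radial parallel transport. Then $A(0)=0$ and $dA(0)=F_w$. For an isometric $Y$ and a function $\nu$ with values in $\Hom(E_w,\bR^N)$, put
\[
\nu^\perp=(1-YY^T)\nu,\qquad Y[\nu]=(Y+\nu^\perp)\bigl(1+(\nu^\perp)^T\nu^\perp\bigr)^{-1/2}.
\]
The map $Y[\nu]$ is again isometric.

Start from the constant map $Y_0(w)$ and the linear function $z\mapsto X_w(z)$, and set $Y_1=Y_0(w)[X_w]$. Then $dY_1(0)=X_w$, $\cD Y_1(0)=0$, and
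\[
d(\cD Y_1)(0)=G(X_w)-F_w=0.
\]
Hence the linear part of $\cD Y_1$ equals $dg$ for a unique homogeneous quadratic polynomial $g$ with values in $\so(E_w)$. The map $Y_2=Y_1e^{-g}$ satisfies $\cD Y_2=O(|z|^2)$.

Let $D(z)$ be the quadratic part of $\cD Y_2$, and set $\nu(z)=-R_{X_w}D(z)$ and $Y_3=Y_2[\nu]$. Since $\nu=O(|z|^2)$,
\[
\cD Y_3=\cD Y_2+L_{X_w}\nu+O(|z|^3)=O(|z|^3).
\]
The $1$-jet of $Y_3$ at $w$ is that of $Y_1$, so it lies in $\cA$. The $3$-jet depends continuously on $w$. This proves (iii).

\smallskip
Theorem~\ref{th:G} now gives a solution near $M\times\{0\}$. Its restriction to $M\times\{0\}$ solves \eqref{eq:Y}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:upper}}
We use two standard topological facts. In both of them, $(-1)$-connected means nonempty.
\begin{itemize}
\item[(T1)] A $(q-2)$-connected semialgebraic manifold remains $(q-2)$-connected after the removal of a closed semialgebraic subset of codimension at least $q$.
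\item[(T2)] A fiber bundle over $M$ with $(m-1)$-connected fiber has a continuous section.
\end{itemize}
The following lemma is the heart of the paper. We postpone its proof to the next two subsections.

\begin{lemma}\label{lem:key}
\textup{(a)} Suppose that $k\geq r\lceil n/2\rceil+m$. For any Euclidean vector bundles $T,E,K$ over $M$ of ranks $n,r,k$, the bundle $\Hom(T,\Hom(E,K))$ has a continuous section which is everywhere regular and isotropic.

\textup{(b)} Suppose that $1\leq q\leq n$ and
\begin{equation}\label{eq:k}
k\geq\frac{n(C+1)+q}{r}+\frac{r^5}{2}.
\end{equation}
Then $\cZ_n$ is $(q-2)$-connected.
\end{lemma}

Granting the lemma, we prove the theorem. In cases (a) and (b) we have $k\geq m$. The Stiefel manifold of $r$-frames in $\bR^{r+k}$ is $(k-1)$-connected, so by (T2) and smoothing there is an isometric embedding $Y_0:E\to M\times\bR^N$. It remains to find the section $X_0$ of Proposition~\ref{prop:h}.

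In case (a) it is provided by Lemma~\ref{lem:key}(a). In case (b) the inequality \eqref{eq:k} holds with $q=n$, because $\frac{C+2}{r}=\frac{r-1}2+\frac2r$ and $r^5/2\geq r+1$. The bundle of regular isotropic frames then has $(m-1)$-connected fiber, and (T2) gives $X_0$.

In case (c) take $Y_0$ to be constant in an orthonormal trivialization of $E$. Then $T,E,K$ are all trivial and \eqref{eq:k} holds with $q=1$. So $\cZ_n$ is nonempty, and we take $X_0$ to be constant.

In each case \eqref{eq:Y} is solvable. The last assertion of the theorem follows from Theorem~\ref{th:NS}.\qed

\subsection{Proof of Lemma~\ref{lem:key}(a)}
Set $k_0=r\lceil n/2\rceil$. We first work with vector spaces $T,E,K$. Call a list of pairs $(\tau_i,\epsilon_i)\in T^*\times E^*$ \emph{separating} if $B=0$ is the only element of $T\otimes\so(E)$ such that $\epsilon_i\circ B(\tau_i)=0$ for all $i$. The non-separating lists of a given length form an algebraic set, defined by the vanishing of minors.

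\smallskip\noindent\textbf{1.} \emph{There is a separating list of length $k_0$.} Split a basis of $T^*$ into $\lceil n/2\rceil$ pairs $(\tau,\tau')$, with $\tau'=0$ in the last pair if $n$ is odd. For each pair include the $r$ elements $(\tau+\alpha\tau',e_\alpha^*)$, $\alpha=1,\dots,r$, where $(e_\alpha)$ is an orthonormal basis of $E$. If $B$ satisfies the corresponding equations, then by skew-symmetry
\[
B(\tau)_{\alpha\beta}+\alpha B(\tau')_{\alpha\beta}=0=B(\tau)_{\alpha\beta}+\beta B(\tau')_{\alpha\beta}.
\]
Hence $B(\tau)=B(\tau')=0$ for every pair, and $B=0$.

\smallskip\noindent\textbf{2.} \emph{The non-separating lists of length $p$ have codimension at least $p-k_0+1$.} Consider an irreducible component of the corresponding complex variety, and let $c$ be its codimension. Choose a transcendence basis of its function field among the coordinate functions. It omits $c$ coordinates, so it contains all the coordinates of at least $p-c$ of the pairs. The component therefore projects dominantly onto the space of these pairs. A sublist of a non-separating list is non-separating, while by Step~1 a generic list of length at least $k_0$ is separating. Hence $p-c<k_0$. The same bound holds for the real points.

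\smallskip\noindent\textbf{3.} \emph{A family of isotropic frames.} Let $\mathcal P$ be the vector space of triples $(S,\kappa,\phi)$, where $S$ is a symmetric endomorphism of $K$, $\kappa\in\Hom(T,K)$, and $\phi=(\phi_0,\dots,\phi_{k-1})\in(E^*)^k$. To such a triple we associate the frame
\begin{equation}\label{eq:X}
X(t)e=\sum_{l=0}^{k-1}\phi_l(e)\,S^l\kappa(t).
\end{equation}
The expression
\[
\langle X(t)e,X(t')e'\rangle=\sum_{l,l'}\phi_l(e)\phi_{l'}(e')\langle\kappa(t),S^{l+l'}\kappa(t')\rangle
\]
is symmetric in $e,e'$. Thus $X$ is isotropic.

Let $(v_i)$ be an orthonormal eigenbasis of $S$, with eigenvalues $\lambda_i$. Then
\[
X(t)e=\sum_i\tau_i(t)\epsilon_i(e)v_i,\qquad\tau_i=\langle v_i,\kappa(\cdot)\rangle,\qquad\epsilon_i=\sum_l\lambda_i^l\phi_l.
\]
So $X$ is regular exactly when the list $(\tau_i,\epsilon_i)$ is separating.

Suppose that $S$ has $p$ simple eigenvalues. For fixed $S$, the linear map sending $(\kappa,\phi)$ to the $p$ corresponding pairs is onto, by the Vandermonde determinant. By Step~2, the $(\kappa,\phi)$ for which $X$ is not regular have codimension at least $p-k_0+1$. On the other hand, the symmetric endomorphisms with eigenvalue multiplicities $\mu_1,\mu_2,\dots$ have codimension
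\[
\sum_j\Bigl(\binom{\mu_j+1}{2}-1\Bigr)\geq\sum_{\mu_j\geq2}\mu_j=k-p.
\]
Adding the two estimates, we see that the triples for which $X$ is not regular form an algebraic subset of $\mathcal P$ of codimension at least $k-k_0+1\geq m+1$. By (T1) its complement is $(m-1)$-connected.

This complement and the formula \eqref{eq:X} are equivariant under $O(T)\times O(E)\times O(K)$. We may therefore form the associated bundle over $M$. It has a section by (T2), and \eqref{eq:X} turns that section into the required field of frames.\qed

\subsection{Proof of Lemma~\ref{lem:key}(b)}
We begin with the rank inequality. Let $P,Q$ be nonzero finite dimensional complex vector spaces, and let $\beta$ be a bilinear map from $P\times Q$ to the skew-symmetric complex $r\times r$ matrices. We call $\beta$ \emph{nondegenerate} if $\beta(p,\cdot)\neq0$ for $p\neq0$ and $\beta(\cdot,q)\neq0$ for $q\neq0$. Denote by $c(\beta)$ the rank of the linear map
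\[
\widehat\beta:P\otimes\bC^r\to Q^*\otimes\bC^r,\qquad p\otimes e\mapsto\beta(p,\cdot)e.
\]

\begin{slemma}\label{sl:rank}
If $\beta$ is nondegenerate, there is a nonempty finite list of integers $2\leq s_i\leq r$ such that
\[
\sum_is_i\leq c(\beta),\qquad\dim P+\dim Q\leq\sum_i\Bigl(\binom{s_i}{2}+1\Bigr).
\]
\end{slemma}

\begin{proof}
We argue by induction on $\dim P+\dim Q$ and distinguish two cases.

\smallskip\noindent\emph{Case 1: $\beta(p,q)=0$ for some nonzero $p$ and $q$.} Choose nonzero subspaces $P_1\subset P$ and $Q_2\subset Q$ with $\beta(P_1,Q_2)=0$ and with maximal total dimension. Each is then the annihilator of the other, and both are proper by nondegeneracy. It follows that the induced maps $\beta_1$ on $P_1\times(Q/Q_2)$ and $\beta_2$ on $(P/P_1)\times Q_2$ are nondegenerate. The map $\widehat\beta$ is block triangular with diagonal blocks $\widehat\beta_1$ and $\widehat\beta_2$, so $c(\beta)\geq c(\beta_1)+c(\beta_2)$. We concatenate the lists for $\beta_1$ and $\beta_2$.

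\smallskip\noindent\emph{Case 2: $\beta(p,q)\neq0$ for all nonzero $p$ and $q$.} As in the usual proof of Hopf's lemma, $\beta$ defines a morphism $\bP(P)\times\bP(Q)\to\bP(\Lambda^2\bC^r)$. It pulls back $\mathcal O(1)$ to the ample bundle $\mathcal O(1,1)$, so it is finite. Its differential is therefore injective at a general point $([p],[q])$. For such a point,
\begin{equation}\label{eq:hopf}
\dim\bigl(\beta(p,Q)+\beta(P,q)\bigr)=\dim P+\dim Q-1.
\end{equation}
Set
\[
E_1=\sum_{q'\in Q}\im\beta(p,q'),\qquad E_2=\sum_{p'\in P}\im\beta(p',q),\qquad s=\dim(E_1+E_2).
\]
Then $2\leq s\leq r$. The space in \eqref{eq:hopf} is contained in $\Lambda^2(E_1+E_2)$, so $\dim P+\dim Q\leq\binom s2+1$.

Let $\iota$ be the inclusion of $p\otimes\bC^r$ in $P\otimes\bC^r$, and let $\varpi:Q^*\otimes\bC^r\to\bC^r$ be evaluation at $q$. By skew-symmetry the kernel of $\widehat\beta\iota$ is the annihilator of $E_1$, so $\rank\widehat\beta\iota=\dim E_1$. Moreover $\im\varpi\widehat\beta=E_2$, and $\varpi\widehat\beta\iota=\beta(p,q)$ has image in $E_1\cap E_2$. The Frobenius rank inequality gives
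\[
c(\beta)\geq\rank\widehat\beta\iota+\rank\varpi\widehat\beta-\rank\varpi\widehat\beta\iota\geq\dim E_1+\dim E_2-\dim(E_1\cap E_2)=s.
\]
So the one-term list $(s)$ works.
\end{proof}

We now build $\cZ_n$ one vector at a time. For $0\leq j\leq n$ let $\cZ_j\subset V^j$ be the space of regular isotropic frames $\bR^j\to V$, with $\cZ_0$ a point. For $j\geq1$ let $\widetilde\cZ_j$ be the space of isotropic frames $(X_1,\dots,X_j)$ such that $(X_1,\dots,X_{j-1})\in\cZ_{j-1}$. The condition on $X_j$ is that it lie in the kernel of $L_{(X_1,\dots,X_{j-1})}$. Hence $\widetilde\cZ_j$ is a vector bundle over $\cZ_{j-1}$ of rank $kr-(j-1)C$.

A subframe of a regular frame is regular, so $\cZ_j$ is an open subset of $\widetilde\cZ_j$. Inductively, $\widetilde\cZ_j$ is a manifold of dimension
\begin{equation}\label{eq:dimZ}
jkr-C\binom j2.
\end{equation}
By (T1) and induction on $j$, it suffices to prove that
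\begin{equation}\label{eq:claim}
\Sigma_j:=\widetilde\cZ_j\setminus\cZ_j\ \text{ has codimension at least $q$ in }\widetilde\cZ_j.
\end{equation}

To $X\in\Sigma_j$ we attach the following spaces:
\begin{itemize}
\item the space of relations $\cR=\cR(X)\neq0$, of dimension $a$;
\item the smallest subspace $T_0\subset\bR^j$ with $\cR\subset T_0\otimes\so(E)$, of dimension $b$;
\item the span $H\subset T_0\otimes E$ of the vectors $\sum_it_i\otimes B_ie$, where $B\in\cR$ and $e\in E$, of dimension $c$.
\end{itemize}
Since the first $j-1$ vectors form a regular frame, the map $B\mapsto B_j$ is injective on $\cR$. Thus $a\leq C$. Each relation involves at most $C$ independent vectors of $\bR^j$, so
\begin{equation}\label{eq:b}
b\leq aC\leq C^2,\qquad2rb\leq r^5/2.
\end{equation}
The triple $(a,b,c)$ partitions $\Sigma_j$ into finitely many semialgebraic sets. Fix one of them. We first estimate the dimension of its subset on which $T_0$ and $H$ are also prescribed. Use a basis of $\bR^j$ whose first $b$ vectors span $T_0$.

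\smallskip\noindent\textbf{1.} \emph{The first $b$ vectors.} The linear map $T_0\otimes E\to K$, $t\otimes e\mapsto X(t)e$, vanishes on $H$. It descends to the quotient $\overline H=(T_0\otimes E)/H$, whose dimension is $u=rb-c$. By \eqref{eq:k} and \eqref{eq:b} we have $u\leq k$.

Let $\Gamma\in\Sym^2\overline H^{\,*}$ be the Gram form of this map. Isotropy on $T_0$ says that $\Gamma$ annihilates the image in $\Sym^2\overline H$ of the subspace
\[
\Lambda^2T_0\otimes\Lambda^2E\subset\Sym^2(T_0\otimes E),
\]
which has dimension $C\binom b2$. The kernel of $\Sym^2(T_0\otimes E)\to\Sym^2\overline H$ has dimension at most $crb$. So $\Gamma$ lies in a fixed linear subspace of codimension at least $C\binom b2-crb$.

The maps $\overline H\to K$ with a given Gram form of rank $\rho$ form a Stiefel manifold of dimension $k\rho-\binom{\rho+1}2$. Since $\rho\leq u\leq k$, this is at most $ku-\binom{u+1}2$. Consequently the first $b$ vectors range over a set of dimension at most
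\[
k(rb-c)-C\binom b2+crb.
\]

\smallskip\noindent\textbf{2.} \emph{The remaining vectors.} For $b<i\leq j$, the subframe $(X_1,\dots,X_{i-1})$ has the same relations as $X$, because all of these lie in $T_0\otimes\so(E)$. By isotropy and \eqref{eq:ker}, the vector $X_i$ lies in a linear space of dimension $kr-(i-1)C+a$ determined by the preceding vectors.

\smallskip\noindent\textbf{3.} \emph{The total count.} The pairs $(T_0,H)$ form a manifold of dimension $b(j-b)+c(rb-c)\leq jb+crb$. Adding the three contributions, we find that the stratum has dimension at most
\[
jkr-C\binom j2-kc+j(a+b)+2crb.
\]
By \eqref{eq:dimZ}, \eqref{eq:b} and \eqref{eq:k}, its codimension is at least
\begin{equation}\label{eq:codim}
k_1c-n(a+b),\qquad k_1:=\frac{n(C+1)+q}{r}.
\end{equation}

Apply Sublemma~\ref{sl:rank} to the complexification of the map $\cR\times T_0^*\to\so(E)$, $(B,\tau)\mapsto B(\tau)$. This map is nondegenerate by the minimality of $T_0$, and its invariant $c(\beta)$ equals $c$. Hence the quantity \eqref{eq:codim} is at least $\sum_if(s_i)$, where
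\[
f(s)=k_1s-n\Bigl(\binom s2+1\Bigr).
\]
The function $f$ is concave, and
\[
f(r)=q,\qquad f(2)=q+\frac{(r-2)\bigl(n(r-1)-q\bigr)}{r}\geq q.
\]
Therefore $f\geq q>0$ on $[2,r]$. Since the list $(s_i)$ is nonempty, this proves \eqref{eq:claim}, and with it Lemma~\ref{lem:key}.\qed

\section{Lower bounds}\label{s:3}

\subsection{The symbol of the Euler form}
Identify $\so(r)$ with $\Lambda^2\bR^r$. Under the product in $\Lambda^\bullet(\bR^m)^*\otimes\Lambda^\bullet\bR^r$, the Euler form is a nonzero constant multiple of $F^h$. The next lemma will imply that it depends on as many arbitrary functions as the connection does modulo gauge.

\begin{lemma}\label{lem:symbol}
Suppose that $r=2$ or $m\geq r+11$. There is $F_0\in\Lambda^2(\bR^{m-1})^*\otimes\Lambda^2\bR^r$ such that $\xi\mapsto\xi F_0^{h-1}$ is injective on $(\bR^{m-1})^*\otimes\Lambda^2\bR^r$.
\end{lemma}

\begin{proof}
For $r=2$ there is nothing to prove. Otherwise, consider the following $h+4$ elements of $\Lambda^2\bR^r$:
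\[
\zeta_l=e_{2l-1}\wedge e_{2l}\quad(1\leq l\leq h),\qquad\zeta^{\mu\nu}=\sum_{l<l'}e_{2l-\mu}\wedge e_{2l'-\nu}\quad(\mu,\nu\in\{0,1\}).
\]
The products $\prod_{i\neq l}\zeta_i$ and $\zeta^{\mu\nu}\prod_{i\neq l,l'}\zeta_i$ are, up to sign, all the basis monomials of $\Lambda^{r-2}\bR^r$. So the products of $h-1$ distinct members of this list span $\Lambda^{r-2}\bR^r$.

This property is Zariski open. We can therefore choose $\beta_1,\dots,\beta_{h+5}\in\Lambda^2\bR^r$ so that any $h+4$ of them have it. Since $2(h+5)\leq m-1$, we may set
\[
F_0=\sum_{l=1}^{h+5}\theta_l\otimes\beta_l,\qquad\theta_l=dx^{2l-1}\wedge dx^{2l}.
\]
Let $\xi=\sum_{i<m}dx^i\otimes\xi_i$. Fix $i$, and let $I$ be any set of $h-1$ indices $l$ such that $\theta_l$ does not contain $dx^i$. The coefficient of $dx^i\wedge\prod_{l\in I}\theta_l$ in $\xi F_0^{h-1}$ is $(h-1)!\,\xi_i\wedge\prod_{l\in I}\beta_l$. If all these coefficients vanish, then $\xi_i\wedge\Lambda^{r-2}\bR^r=0$, so $\xi_i=0$.
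\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}
The asserted inequality $N\geq(m+1)\frac{r-1}2+1$ is equivalent to $kr\geq(m-1)C$. Fix one of the finitely many $N\geq r$ for which
\begin{equation}\label{eq:small}
kr<(m-1)C.
\end{equation}
Write $J_\ell=\binom{m+\ell}{m}$ for the dimension of the space of $\ell$-jets of functions at a point, and note that $J_{\ell+1}/J_\ell\to1$. Near a point $x\in M$ choose coordinates centered at $x$ and an orthonormal frame of $E$. Connections whose $\ell$-jet at $x$ avoids a given proper algebraic subset form an open dense set.

\smallskip\noindent(a) The connection form of a solution of \eqref{eq:Y} is $A=Y^TdY$, where $Y$ takes values in a Stiefel manifold of dimension $kr+C$. The $\ell$-jets of such forms make up a semialgebraic set of dimension at most $(kr+C)J_{\ell+1}$. By \eqref{eq:small}, for large $\ell$ this is less than the dimension $mCJ_\ell$ of the space of all $\ell$-jets of connection forms. So for an open dense set of connections \eqref{eq:Y} has no solution.

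\smallskip\noindent(b) Let $\be_N$ be the Euler form of the tautological bundle over the oriented Grassmannian $\Gr_r^+(\bR^N)$, a manifold of dimension $kr$. Consider the $(\ell-1)$-jets at $x$ of the forms $f^*\be_N$, where $f$ is a germ of a map to $\Gr_r^+(\bR^N)$. By homogeneity we may fix $f(x)$. In a chart, the jet of $f^*\be_N$ is then a polynomial function of the $\ell$-jet of $f$. Hence these jets lie in an algebraic set $\mathcal S_\ell$ of dimension at most $krJ_\ell$.

Let $P_\ell$ be the polynomial map that sends the $\ell$-jet of a connection form to the $(\ell-1)$-jet of $F^h$. We estimate the rank of its differential at a connection form $A_0$ with $A_0(0)=0$ and curvature $F_0$ at the origin, where $F_0$ is given by Lemma~\ref{lem:symbol}. The differential is
\[
\alpha\mapsto h\,(d\alpha+[A_0,\alpha])F^{h-1}.
\]
Take $\alpha=x^m\xi$, where $\xi=\sum_{i<m}dx^i\otimes\xi_i$ is nonzero and has polynomial coefficients of degree at most $\ell-1$. Let $\xi'$ be its lowest nonzero homogeneous part, of degree $j$. In the image of $\alpha$, the terms of degree $j$ that contain $dx^m$ add up to
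\[
h\,dx^m\wedge\partial_{x^m}(x^m\xi')\,F_0^{h-1}.
\]
This is nonzero by Lemma~\ref{lem:symbol}. So the differential has rank at least $(m-1)CJ_{\ell-1}$.

By \eqref{eq:small}, this rank exceeds $\dim\mathcal S_\ell$ for large $\ell$. Thus the jets of connections whose Euler form has its jet in $\mathcal S_\ell$ form a proper algebraic subset. Since $m\geq r$, so do the jets whose Euler form vanishes at $x$. Let $x$ range over a countable dense set $D\subset M$. We obtain a residual set of connections $\nabla$ such that, for every $x\in D$,
\begin{equation}\label{eq:generic}
\be(E,\nabla)_x\neq0,\qquad\be(E,\nabla)\text{ is not of the form }f^*\be_N\text{ near }x,
\end{equation}
for all $N$ satisfying \eqref{eq:small}.

Suppose that $(\bsU,\gamma)$ is adapted to such a connection. Let $O\subset M$ be the nonempty open set on which evaluation has maximal rank, and pick $x\in O\cap D$. If this rank were less than $r$, the sections in $\bsU$ would take values in a proper subbundle of $E|_O$. A section transversal to the zero section would then have no zeros in $O$. By \eqref{adapted} the Euler form would vanish on $O$, contrary to \eqref{eq:generic}.

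So evaluation is onto over $O$, and it defines a map $f:O\to\Gr_r^+(\bsU)$. Choose a closed ball $\overline B\subset O$ centered at $x$. Add to the random section independent Gaussian multiples of finitely many sections that vanish on $\overline B$ and span the fibers over $M\setminus O$. The result is a sample space. Over $B$ it has the same zero currents as $\bsU$, and it induces the connection pulled back by $f$. Theorem~\ref{th:NS} and \eqref{adapted} give $\be(E,\nabla)=f^*\be_{\dim\bsU}$ on $B$. By \eqref{eq:generic}, the number $N=\dim\bsU$ cannot satisfy \eqref{eq:small}.\qed

\begin{remark}\label{rem:gap}
A regular frame $X$ is injective, since $X(t)=0$ would produce the relations $t\otimes\so(E)$. If $X$ is also isotropic, its image lies in $\ker L_X$, and \eqref{eq:ker} gives $kr\geq n(C+1)$. Together with Lemma~\ref{lem:key}(b), this shows that the least $k$ for which $\cZ_n$ is nonempty is
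\[
n\Bigl(\frac{r-1}2+\frac1r\Bigr)+O(r^5).
\]
So the coefficient of $m$ in Theorem~\ref{th:upper}(c) cannot be lowered by means of Proposition~\ref{prop:h}.

Some correction to the coefficient $\frac{r-1}2$ is necessary, at least in rank two. For $m$ even, any complement of the real bundle underlying $\mathcal O(1)\to\bC\bP^{m/2}$ has nonzero Stiefel--Whitney class $w_m$. Hence $\bN(m,2)\geq m+2$, which agrees with the coefficient $\frac{r-1}2+\frac1r$. We do not know whether $\bN(m,r)/m$ tends to $\frac{r-1}2+\frac1r$ for every fixed $r$.
\end{remark}

\end{document}
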